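\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ha}{\mathscr{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
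\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title{Vortices, Walls and Minimal Connections in Planar Ferronematics:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Canevari, Majumdar, Stroffolini and Wang on minimisers of the super-dilute ferronematic energy. The nematic tensor converges to a canonical harmonic map, and the limiting magnetisation jumps along a minimal connection of its defects. The proof does not require the domain to be convex. It also shows that the line tension in the original statement is correct exactly when the coupling constant satisfies $\beta\geq 1/(3\sqrt2)$, and it gives the correct value for smaller~$\beta$.
\end{abstract}

\section{Introduction}

A ferronematic is a suspension of magnetic nanoparticles in a nematic liquid crystal. Brochard and de Gennes~\cite{BdG} proposed such mixtures as a way of making a nematic respond to weak magnetic fields. In the planar model of~\cite{Bisht}, the state is described by a tensor~$\Q$ and a magnetisation~$\M$, and the energy favours alignment of~$\M$ with the director of~$\Q$. A director cannot be oriented around a defect of half-integer degree, so~$\M$ must reverse across lines that end at such defects.

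Canevari, Majumdar, Stroffolini and Wang~\cite[Theorem~2.1]{CMSW} made this picture precise for minimisers in the super-dilute limit. Their proof uses local eigenframes of~$\Q$ away from the defects, an interpolation lemma of Luckhaus type, the limit of the Euler--Lagrange equations, and currents modulo two. Canevari, Dipasquale and Stroffolini~\cite{CDS3} treated mixed boundary conditions. They replaced the currents by the decomposition of sets of finite perimeter from~\cite{ACMM}, and otherwise largely followed~\cite{CMSW}. Critical points are studied in~\cite{CDS1,CDS2,DT}. Point defects joined by lines had appeared earlier in~\cite{BCDP,GMM}. In particular, Goldman, Merlet and Millot~\cite{GMM} identified the square roots with shortest jump set in a convex domain, counting jumps at the boundary as we do below.

Our proof needs none of the four tools of~\cite{CMSW} listed above. It rests on three observations.
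\begin{enumerate}[label=(\alph*)]
\item In complex notation the potential is a sum of three squares, up to a constant. The energy therefore splits exactly, on the whole domain, into a Ginzburg--Landau term and a non-negative wall term.
\item One explicit Lipschitz function of~$(\Q,\M)$, defined even where $\Q=0$, gives both the compactness of~$\M$ and the sharp lower bound for the wall term.
\item After superfluous jumps have been removed, the jump set of an orientation is compact, and each of its components contains an even number of defects. It therefore contains arcs that pair the defects.
\end{enumerate}
A single comparison of upper and lower bounds then gives the strong convergence of~$\Q$, the harmonicity of its limit, the minimal connection and the positions of the defects. Apart from textbook facts, we use only the standard compactness theorem and lower bound for the Ginzburg--Landau functional of one complex field (Theorem~\ref{th:GL}). The proof in~\cite{CMSW} draws on the same theory.

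One part of the original theorem cannot be proved as printed. Its last statement contains the energy per unit length of a wall in which~$\M$ passes through zero (an Ising wall). When $\beta<1/(3\sqrt2)$, a wall in which~$\M$ rotates (a Bloch wall) is cheaper, and that statement is false; see Remark~\ref{rk:false}. We prove the whole theorem as printed for $\beta\geq1/(3\sqrt2)$, and with this one constant corrected for the remaining values of~$\beta$.

Several ingredients are borrowed. The function in~(b) combines the method of Modica and Mortola~\cite{MM} with the idea, from~\cite{CMSW}, of expressing~$\M$ in an eigenframe of~$\Q$. The transition from Ising to Bloch walls goes back to Bulaevskii and Ginzburg~\cite{BG}. Elliptic coordinates were introduced in the one-dimensional wall problem by Ito~\cite{Ito}, and Woodford and Barashenkov~\cite{WB} used them to prove minimality of the Bloch wall. In~(c) we use a density argument in the manner of De Giorgi, Carriero and Leaci~\cite{DCL}. The competitor in the upper bound is of the usual kind, as in~\cite{BBH,CMSW}.

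Section~\ref{sect:statement} contains the statement, Section~\ref{sect:prelim} the tools, and Section~\ref{sect:proof} the proof. Section~\ref{sect:concl} comments on the scope of the argument. Observation~(c) is proved in Appendix~\ref{app:lifting}.

\section{Statement of the main result}\label{sect:statement}

Let $\Omega\subseteq\R^2$ be a bounded, simply connected Lipschitz domain. Fix $\beta>0$ and set
\[
 b:=\sqrt2\,\beta,\qquad \lambda:=(1+b)^{1/2}.
\]
For a field~$\Q$ of symmetric, trace-free $2\times2$ matrices and a field $\M\colon\Omega\to\R^2$, the energy is
\begin{gather*}
 \mathscr F_\eps(\Q,\M):=\int_\Omega\Big(\frac12\abs{\nabla\Q}^2+\frac\eps2\abs{\nabla\M}^2+\frac1{\eps^2}f_\eps(\Q,\M)\Big),\\
 f_\eps(\Q,\M):=\frac14(\abs\Q^2-1)^2+\frac\eps4(\abs\M^2-1)^2-\beta\eps\,\Q\M\cdot\M+\kappa_\eps .
\end{gather*}
The normalising constant~$\kappa_\eps$ will play no role. We prescribe Dirichlet data $(\Q_\bd,\M_\bd)$ that are Lipschitz (for instance, $C^1$), do not depend on~$\eps$, and satisfy
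\begin{equation}\label{aligned}
 \abs\M=\lambda,\qquad \Q=\sqrt2\Big(\frac{\M\otimes\M}{\lambda^2}-\frac{\mathbf I}2\Big).
\end{equation}
We identify $\R^2$ with~$\C$, write $z\cdot w:=\mathrm{Re}(z\bar w)$, and use the variables
\[
 q:=\sqrt2\,(Q_{11}+iQ_{12}),\qquad m:=\lambda^{-1}(M_1+iM_2).
\]
The map $\Q\mapsto q$ is a linear isometry, and~\eqref{aligned} becomes $\abs m=1$, $q=m^2$. Let~$d$ be the degree of~$m_\bd$ and let $N:=2\abs d$. A \emph{configuration} is an $N$-tuple $a=(a_1,\dots,a_N)$ of distinct points of~$\Omega$. We write $B_r(a):=\bigcup_jB_r(a_j)$ and $\Omega_r(a):=\Omega\setminus\overline{B_r(a)}$.

\paragraph{Canonical harmonic maps.}
The canonical harmonic map with singularities~$a$ and boundary datum~$\Q_\bd$ is the tensor field whose $q$-variable is
\[
 u_a:=e^{i\phi_a}\prod_{j=1}^N\Big(\frac{x-a_j}{\abs{x-a_j}}\Big)^{\sign d}.
\]
Here $\phi_a\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ is harmonic and is chosen so that $u_a=m_\bd^2$ on~$\partial\Omega$. This formula is equivalent to the definition used in~\cite{CMSW}; see~\cite[Chapter~I]{BBH}. The renormalised energy is the finite limit
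\begin{equation}\label{W}
 \W(a):=\lim_{r\to0}\Big(\frac12\int_{\Omega_r(a)}\abs{\nabla u_a}^2-\pi N\abs{\log r}\Big).
\end{equation}

\paragraph{Minimal connections.}
A \emph{connection} for~$a$ is a family of~$\abs d$ rectifiable curves in~$\overline\Omega$ that join the points~$a_j$ in pairs. Let $\LL_\Omega(a)$ be the infimum of the sum of their lengths. A connection that attains it is \emph{minimal}. If~$\Omega$ is convex, minimal connections consist of straight segments in~$\Omega$, and~$\LL_\Omega$ is the function~$\LL$ of~\cite{CMSW}.

\paragraph{The main result.}
Let $\tau:=\min\{1,\,2\sqrt b/\lambda\}$, and define the line tension
\begin{equation}\label{c}
 c_\beta:=\sqrt2\,\lambda^3\Big(\tau-\frac{\tau^3}3\Big)=
 \begin{cases}
  \dfrac{2\sqrt2}3\,(\sqrt2\beta+1)^{3/2}&\text{if }\beta\geq\dfrac1{3\sqrt2},\\[8pt]
  2\sqrt{2b}\,\Big(1-\dfrac b3\Big)&\text{if }\beta<\dfrac1{3\sqrt2}.
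 \end{cases}
\end{equation}
We denote the jump set of a map~$n$ of bounded variation by~$S_n$.

\begin{theorem}\label{th:main}
Let $(\Q^*_\eps,\M^*_\eps)$ minimise~$\mathscr F_\eps$ with boundary data $(\Q_\bd,\M_\bd)$. Every sequence $\eps\to0$ has a subsequence for which there are maps $\Q^*$, $\M^*$ and a configuration~$a^*$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Q^*_\eps\to\Q^*$ strongly in $W^{1,p}(\Omega)$ for every $p<2$.
\item $\Q^*$ is the canonical harmonic map with singularities~$a^*$ and boundary datum~$\Q_\bd$.
\item $\M^*_\eps\to\M^*$ strongly in $L^p(\Omega)$ for every $p<\infty$.
\item $\M^*\in\SBV(\Omega,\R^2)$, and $(\Q^*,\M^*)$ satisfies~\eqref{aligned} almost everywhere.
\item There is a minimal connection $L_1,\dots,L_{\abs d}$ for~$a^*$ such that $S_{\M^*}=\Omega\cap\bigcup_jL_j$, up to an $\Ha$-null set.
\item $a^*$ minimises $\W_\beta:=\W+c_\beta\,\LL_\Omega$ among all configurations.
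\end{enumerate}
\end{theorem}

In~\cite{CMSW}, Statements~(v) and~(vi) are made for convex domains only, and~(vi) has the constant $\frac{2\sqrt2}3\lambda^3$ for every~$\beta$. The same constant appears in~\cite[Theorem~2]{CDS3}.

\begin{remark}\label{rk:false}
Suppose $\beta<1/(3\sqrt2)$. Then $\tau<1$, so $c_\beta<\frac{2\sqrt2}3\lambda^3$, and~(vi) fails with the larger constant. To see this, let~$\Omega$ be the unit disc and $\M_\bd(x)=\lambda x$. Then $N=2$, and~$\W$ is the smooth function
\[
 \W(a_1,a_2)=-2\pi\log\abs{a_1-a_2}-\pi\sum_{j,k=1}^2\log\abs{1-a_j\bar a_k}.
\]
At a minimiser of $\W+c\abs{a_1-a_2}$ with $c>0$, we have $\abs{\nabla_{a_1}\W}=c$. Hence~$a^*$, which is a minimiser for $c=c_\beta$, is not a minimiser for any other positive~$c$. The discrepancy arises in~\cite[Section~4.4.1]{CMSW}. There a path~$\mathbf u$ between the two wells is compared with the path $(\abs{\mathbf u},0)$, which starts and ends at the same well.
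\end{remark}

\section{Preliminaries}\label{sect:prelim}

Conjugating~$q$ and~$m$ preserves the energy and reverses the sign of~$d$, so we assume $d\geq0$. We always take~$\eps$ small, and~$C$ denotes constants independent of~$\eps$. Define
\[
 s_\eps:=\Big(1+\frac{\eps b\lambda^2}2\Big)^{1/2},\qquad
 P(q,m):=\frac14(1-\abs m^2)^2+\frac b4\abs{m^2-q}^2 .
\]
Note that $P(n^2q,nm)=P(q,m)$ whenever $\abs n=1$.

\begin{lemma}\label{lem:split}
Up to an additive constant, $\mathscr F_\eps(\Q,\M)$ equals $F_\eps(q,m):=\widetilde E_\eps(q)+G_\eps(q,m)$, where
\[
 \widetilde E_\eps(q):=\int_\Omega\Big(\frac12\abs{\nabla q}^2+\frac{(s_\eps^2-\abs q^2)^2}{4\eps^2}\Big),\qquad
 G_\eps(q,m):=\lambda^2\int_\Omega\Big(\frac\eps2\abs{\nabla m}^2+\frac1\eps P(q,m)\Big).
\]
\end{lemma}

\begin{proof}
We have $\beta\,\Q\M\cdot\M=\frac12b\lambda^2\,q\cdot m^2$. Expanding the squares and using $\lambda^2=1+b$, we see that both~$f_\eps$ and $\frac14(s_\eps^2-\abs q^2)^2+\eps\lambda^2P(q,m)$ differ by a constant from
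\[
 \frac{\abs q^4}4-\frac{\abs q^2}2+\eps\lambda^2\Big(\frac{\lambda^2\abs m^4}4-\frac{\abs m^2}2-\frac b2\,q\cdot m^2\Big).\qedhere
\]
\end{proof}

The next lemma identifies~$c_\beta$ as the cost of a wall. Part~(a) will give the lower bound and part~(b) the upper bound.

\begin{lemma}\label{lem:wall}
\begin{enumerate}[label=(\alph*)]
\item There is an odd Lipschitz function $\Phi\colon\C\to\R$, smooth away from~$\pm\tau$, such that $\Phi(1)=c_\beta/2$ and $\abs{\nabla\Phi(z)}\leq\lambda^2\sqrt{2P(1,z)}$ for $z\neq\pm\tau$.
\item For $R>1$ there are Lipschitz paths $z_R\colon\R\to\C$ with $\abs{z_R}\leq1$ and $z_R(t)=\pm1$ for $\pm t\geq R$, such that
\[
 c(R):=\lambda^2\int_\R\Big(\frac12\abs{z_R'}^2+P(1,z_R)\Big)\longrightarrow c_\beta\qquad\text{as }R\to\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y:=\mathrm{Im}\,z$. Since $\abs{z^2-1}^2=(1-\abs z^2)^2+4y^2$, we have
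\begin{equation}\label{Pz}
 2P(1,z)\geq\frac{\lambda^2}2\big((1-\abs z^2)^2+\tau^2y^2\big),\qquad\text{with equality if }\tau<1\text{ or }y=0 .
\end{equation}

(a) Let $\xi:=\frac12(\abs{z+\tau}+\abs{z-\tau})$ and $\eta:=\frac12(\abs{z+\tau}-\abs{z-\tau})$ be elliptic coordinates, and set
\[
 \Phi:=\frac{\lambda^3}{\sqrt2}\Big(\eta-\frac{\eta^3}3\Big).
\]
This function is odd and Lipschitz, and $\Phi(1)=c_\beta/2$ because $\eta(1)=\tau$. The quantities $A:=\xi^2-\tau^2$ and $B:=\tau^2-\eta^2$ are non-negative, and
\[
 \abs z^2=A+\eta^2,\qquad \tau^2y^2=AB,\qquad \abs{\nabla\eta}^2=\frac B{A+B}.
\]
The first two identities follow from $\xi^2+\eta^2=\abs z^2+\tau^2$ and $\xi\eta=\tau\,\mathrm{Re}\,z$. The third is the law of cosines in the triangle with vertices $z,\pm\tau$. By the Cauchy--Schwarz inequality,
\[
 0\leq(1-\eta^2)\sqrt B=(1-\abs z^2)\sqrt B+\tau\abs y\sqrt A\leq\big((1-\abs z^2)^2+\tau^2y^2\big)^{1/2}\sqrt{A+B}.
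\]
Together with~\eqref{Pz}, this is the bound on~$\nabla\Phi$.

(b) Let $k:=\lambda\tau/\sqrt2$, $T:=\tanh(kt)$ and $z(t):=T+i\sqrt{1-\tau^2}\,\sqrt{1-T^2}$. Then $1-\abs z^2=\tau^2(1-T^2)$, equality holds in~\eqref{Pz}, and
\[
 \abs{z'}^2=k^2(1-T^2)(1-\tau^2T^2)=2P(1,z).
\]
The energy of~$z$ is therefore $\lambda^2k\int_{-1}^1(1-\tau^2T^2)\,\mathrm dT=c_\beta$. Let~$z_R$ agree with~$z$ on $[1-R,R-1]$ and be affine on the two adjacent unit intervals. The energy on these intervals tends to zero, because $z(t)\to\pm1$ as $t\to\pm\infty$.
\end{proof}

We now state the result from Ginzburg--Landau theory that we need. Let
\[
 E_\eps(v;U):=\int_U\Big(\frac12\abs{\nabla v}^2+\frac{(1-\abs v^2)^2}{4\eps^2}\Big).
\]
Let~$I(R)$ be the minimum of $E_1(\,\cdot\,;B_R)$ with boundary values $x/\abs x$. It is attained by a map~$U_R$ with $\abs{U_R}\leq1$, and the core energy $\gamma:=\lim_{R\to\infty}(I(R)-\pi\log R)$ is finite~\cite{BBH}.

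\begin{theorem}[Ginzburg--Landau compactness]\label{th:GL}
Let $g\colon\partial\Omega\to\Sone$ be Lipschitz, of degree $N\geq0$. Suppose that $v_\eps\in W^{1,2}(\Omega,\C)$ has trace~$g$ and that $E_\eps(v_\eps;\Omega)\leq\pi N\abs{\log\eps}+C$ along a sequence $\eps\to0$. Then there are a subsequence, a configuration~$a^*$ and a map $u\colon\Omega\to\Sone$ such that $v_\eps\rightharpoonup u$ in $W^{1,p}(\Omega)$ for all $1<p<2$. Moreover, for every small $r>0$, the map~$u$ belongs to $W^{1,2}(\Omega_r(a^*))$, it has degree one around each~$a_j^*$, and
\begin{equation}\label{core}
 \liminf_{\eps\to0}\Big(E_\eps(v_\eps;B_r(a^*))-\pi N\log\frac r\eps\Big)\geq N\gamma .
\end{equation}
\end{theorem}

This theorem goes back to~\cite{BBH,Jerrard,Sandier}. For Lipschitz domains it is the circle-valued case of~\cite[Theorem~7.1]{MRV}, where the gradients are bounded in weak~$L^2$ and hence in~$L^p$. The local bound~\eqref{core} is also given by~\cite[Theorem~5.3]{AP}.

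Finally, we consider square roots. Suppose that $n\in\BV_\loc(\R^2,\Sone)$ and $n^2\in W^{1,1}_\loc$. The chain rule~\cite[Theorem~3.96]{AFP} shows that~$Dn$ has no Cantor part and that $n^+=-n^-$ on~$S_n$. Thus, for every Borel set~$U$,
\begin{equation}\label{Dn}
 \abs{Dn}(U)=\frac12\int_U\abs{\nabla(n^2)}+2\,\Ha(S_n\cap U).
\end{equation}

\begin{prop}\label{prop:lifting}
Let~$a$ be a configuration. Let $u\in W^{1,1}_\loc(\R^2,\Sone)$ be continuous away from the points~$a_j$, with degree one around each of them. If $n\in\BV_\loc(\R^2,\Sone)$ satisfies $n^2=u$ and $\Ha(S_n\setminus\overline\Omega)=0$, then $\Ha(S_n)\geq\LL_\Omega(a)$. If equality holds, then~$S_n$ is the union of the curves of a minimal connection, up to an $\Ha$-null set.
\end{prop}

The proof is in Appendix~\ref{app:lifting}.

\section{Proof of Theorem~\ref{th:main}}\label{sect:proof}

Let $(q_\eps,m_\eps)$ be the minimisers, written in complex variables.

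\subsection{Upper bounds}

We begin with the maximum principle, as in~\cite{CMSW}.

\begin{lemma}\label{lem:max}
We have $\abs{q_\eps}+\abs{m_\eps}\leq C$ in~$\Omega$.
\end{lemma}

\begin{proof}
The pair $U=(q,m)=(q_\eps,m_\eps)$ is a weak solution of $\eps^2\Delta U=H(U)$, where
\[
 H(U):=\Big((\abs q^2-1)q-\tfrac12\eps b\lambda^2m^2,\ (\lambda^2\abs m^2-1)m-bq\bar m\Big).
\]
We have $H(U)\cdot U\geq\frac12\abs U^4-C\abs U^3-\abs U^2$, which is positive for $\abs U\geq C_0$, with $C_0\geq2$ independent of~$\eps$. Test the equation with $(1-C_0/\abs U)_+U\in W^{1,2}_0(\Omega)$. The gradient term is non-negative, so $\int_\Omega(1-C_0/\abs U)_+H(U)\cdot U\leq0$. Hence $\abs U\leq C_0$.
\end{proof}

\begin{prop}\label{prop:upper}
For every configuration~$a$,
\[
 \limsup_{\eps\to0}\big(F_\eps(q_\eps,m_\eps)-\pi N\abs{\log\eps}\big)\leq\W_\beta(a)+N\gamma .
\]
\end{prop}

\begin{proof}
Fix $\ell>\LL_\Omega(a)$ and $R>1$. We construct a competitor $(q,m)$. In this proof, constants may depend on $a$, $\ell$ and~$R$.

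\step{1}
There is a connection~$\Gamma$ of length less than~$\ell$, made of polygonal lines in~$\Omega$, in which any two segments share at most one point. For a convex domain this is clear. In general, cover~$\partial\Omega$ by finitely many open sets in which~$\Omega$ is a Lipschitz epigraph, in directions~$e_i$. Take smooth $\theta_i\geq0$ supported in these sets, vanishing at the points~$a_j$, with $\sum_i\theta_i>0$ on~$\partial\Omega$. For small $t>0$, the composition of the maps $x\mapsto x+t\theta_i(x)e_i$ sends~$\overline\Omega$ into~$\Omega$, fixes each~$a_j$, and is $(1+Ct)$-Lipschitz. Apply it to an almost minimal connection, inscribe polygonal lines, and move their interior vertices into general position.

For a segment $[p,p']$, the principal square root of $(x-p)/(x-p')$ is smooth off the segment and changes sign across it. Multiply these roots along a line of~$\Gamma$ from~$a_j$ to~$a_k$, and then multiply by $x-a_k$. The result is a square root of $(x-a_j)(x-a_k)$. Taking the product over all lines, normalising, and multiplying by $\pm e^{i\phi_a/2}$, we obtain a square root~$n$ of~$u_a$. It is smooth in $\Omega\setminus\Gamma$ and changes sign across each segment. As~$\partial\Omega$ is connected, we can choose the sign so that $n=m_\bd$ on~$\partial\Omega$.

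\step{2}
Near~$a_j$ we can write
\begin{equation}\label{hj}
 u_a=e^{ih_j}\frac{x-a_j}{\abs{x-a_j}},\qquad h_j\text{ smooth}.
\end{equation}
Let $v:=e^{ih_j}U_R((x-a_j)/\eps)$ in each disc $B_{R\eps}(a_j)$, and $v:=u_a$ elsewhere. Each disc carries energy $I(R)+o(1)$, so~\eqref{W} gives
\[
 E_\eps(v;\Omega)=\pi N\abs{\log\eps}+\W(a)+N\big(I(R)-\pi\log R\big)+o(1).
\]
Set $q:=\rho v$, where $\rho:=1+(s_\eps-1)\min\{1,\dist(x,\partial\Omega)/\eps\}$. Outside a boundary layer of area~$O(\eps)$ we have $\rho=s_\eps=1+O(\eps)$. In the layer $\abs v=1$, and both~$\nabla\rho$ and $(s_\eps^2-\rho^2)/\eps$ are bounded. Hence $\norm{\nabla q}_{L^2}\leq s_\eps\norm{\nabla v}_{L^2}+C\eps^{1/2}$, and
\[
 \widetilde E_\eps(q)\leq s_\eps^4E_\eps(v;\Omega)+o(1)=E_\eps(v;\Omega)+o(1).
\]

\step{3}
Let~$V$ be the finite set of vertices and crossing points of~$\Gamma$. To each segment, attach the rectangle of half-width~$R\eps$ that has the segment as its midline. There is a constant $R'\geq R$ such that these rectangles are disjoint outside $\{\dist(\cdot,V)\leq R'\eps\}$. Let $\chi:=\min\{1,(\dist(\cdot,V)/(R'\eps)-1)_+\}$. In each rectangle, let~$t$ be the signed distance from the midline. Define
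\[
 m:=\chi\,\sign(t)\,n\,z_R(t/\eps)\quad\text{in the rectangles},\qquad m:=\chi\,n\quad\text{elsewhere}.
\]
The factor $\sign(t)\,n$ is smooth across the midline. The two formulae agree on the long sides, and~$\chi$ vanishes on the short sides. Thus $m\in W^{1,2}(\Omega)$ and $m=m_\bd$ on~$\partial\Omega$.

The set $\{\chi<1\}$ has area~$O(\eps^2)$, and $\abs{\nabla m}\leq C/\eps$ there, so it contributes~$O(\eps)$ to~$G_\eps$. On $\{\chi=1\}$ we have
\[
 \abs{q-u_a}\leq C\eps,\qquad \eps\int_{\{\chi=1\}}\abs{\nabla n}^2=\frac\eps4\int_{\{\chi=1\}}\abs{\nabla u_a}^2=O(\eps\abs{\log\eps}).
\]
Up to an error~$o(1)$ in~$G_\eps$, we may therefore replace~$q$ by~$u_a$ and ignore the derivatives of~$n$. On this set, $P(u_a,m)$ equals $P(1,z_R(t/\eps))$ in the rectangles and vanishes elsewhere. Integrating across the rectangles gives $G_\eps(q,m)\leq c(R)\,\ell+o(1)$.

By minimality, $F_\eps(q_\eps,m_\eps)\leq\widetilde E_\eps(q)+G_\eps(q,m)$. Let $\eps\to0$, then $R\to\infty$ and $\ell\to\LL_\Omega(a)$.
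\end{proof}

\subsection{Compactness for $\Q^*_\eps$}

Let $v_\eps:=q_\eps/\max\{1,\abs{q_\eps}\}$. This map has trace~$m_\bd^2$. Since $s_\eps\geq1$, it satisfies
\begin{equation}\label{trunc}
 \abs{\nabla v_\eps}\leq\abs{\nabla q_\eps},\qquad (1-\abs{v_\eps}^2)^2\leq(s_\eps^2-\abs{q_\eps}^2)^2 .
\end{equation}
By Proposition~\ref{prop:upper}, Theorem~\ref{th:GL} applies to~$v_\eps$. It provides a subsequence, a configuration~$a^*$ and a map~$u$. We write $\Omega_r:=\Omega_r(a^*)$. Subtracting~\eqref{core} from the upper bound, and using~\eqref{trunc}, we obtain
\begin{equation}\label{bounds}
 G_\eps(q_\eps,m_\eps)\leq C,\qquad \int_\Omega\big(\abs{\nabla q_\eps}^2-\abs{\nabla v_\eps}^2\big)\leq C,\qquad \int_{\Omega_r}\abs{\nabla q_\eps}^2\leq C(r).
\end{equation}
The upper bound also gives
\begin{equation}\label{modulus}
 \norm{1-\abs{q_\eps}}_{L^2(\Omega)}\leq C\eps\abs{\log\eps}^{1/2}.
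\end{equation}
Hence $q_\eps-v_\eps\to0$ in~$L^2$, and
\begin{equation}\label{weak}
 q_\eps\rightharpoonup u\quad\text{in }W^{1,p}(\Omega)\text{ for }1<p<2,\text{ and in }W^{1,2}(\Omega_r)\text{ for small }r>0 .
\end{equation}

The map $u\,\bar u_{a^*}$ has degree zero around each~$a^*_j$ and trace~$1$ on~$\partial\Omega$. Therefore $u=e^{i\psi}u_{a^*}$, where~$\psi$ belongs to $W^{1,2}(\Omega_r)$ for all small~$r$ and vanishes on~$\partial\Omega$. Since $\abs{\nabla\psi}\leq\abs{\nabla u}+\abs{\nabla u_{a^*}}$, we have $\psi\in W^{1,1}_0(\Omega)\subseteq L^2(\Omega)$. The field $J:=\mathrm{Im}(\bar u_{a^*}\nabla u_{a^*})$ is divergence-free in~$\Omega_r$. By~\eqref{hj}, its normal component on $\partial B_r(a^*)$ is bounded uniformly in~$r$. Integration by parts and the trace inequality give
\[
 \Big|\int_{\Omega_r}J\cdot\nabla\psi\Big|\leq C\int_{\partial B_r(a^*)}\abs\psi\leq C\big(\norm\psi_{L^2(B_r(a^*))}+\norm{\nabla\psi}_{L^1(B_r(a^*))}\big)\longrightarrow0
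\]
as $r\to0$. As $\abs{\nabla u}=\abs{J+\nabla\psi}$ and $\abs J=\abs{\nabla u_{a^*}}$, it follows that
\begin{equation}\label{ren}
 \lim_{r\to0}\Big(\frac12\int_{\Omega_r}\abs{\nabla u}^2-\pi N\abs{\log r}\Big)=\W(a^*)+\frac12\int_\Omega\abs{\nabla\psi}^2 .
\end{equation}

\subsection{Proof of Statements (iii) and (iv): compactness for $\M^*_\eps$}

To account for walls that approach the boundary, we work in the whole plane. Fix $x_0\in\Omega$ and write $m_\bd=e^{i\vartheta}((x-x_0)/\abs{x-x_0})^d$, with~$\vartheta$ Lipschitz on~$\partial\Omega$. By extending~$\vartheta$, we extend~$m_\bd$ to a Lipschitz map $\R^2\setminus\Omega\to\Sone$. Outside~$\Omega$ we set $m_\eps:=m_\bd$ and $q_\eps=u=u_{a^*}:=m_\bd^2$, and $\psi:=0$.

\begin{prop}\label{prop:M}
Along a subsequence, $m_\eps\to m^*$ in $L^p(\Omega)$ for every $p<\infty$. Extended by~$m_\bd$, the limit belongs to $\SBV_\loc(\R^2,\Sone)$ and satisfies $(m^*)^2=u$. Moreover,
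\begin{equation}\label{wallbound}
 c_\beta\,\Ha(S_{m^*})\leq\liminf_{\eps\to0}G_\eps(q_\eps,m_\eps).
\end{equation}
\end{prop}

\begin{proof}
For $(q,m)\in\C^2$, define
\[
 \Psi(q,m):=\abs q\,n\,\Phi(m\bar n),\quad\text{where }n^2=\frac q{\abs q},\qquad \Psi(0,m):=0 .
\]
Since~$\Phi$ is odd, the choice of the root~$n$ does not matter. We record three properties of~$\Psi$ on bounded subsets of~$\C^2$.
\begin{itemize}
\item $\Psi$ is Lipschitz, because the factor~$\abs q$ compensates for $\abs{\nabla_qn}=1/(2\abs q)$.
\item If $P(q,m)=0$, then $m=\pm n$ and $\abs q=1$, so $\Psi(q,m)=\frac12c_\beta\,m$.
\item By Lemma~\ref{lem:wall}, the pointwise Lipschitz constant of $\Psi(q,\cdot)$ at~$m$ is at most
\[
 \abs q\,\lambda^2\sqrt{2P(n^2,m)}\leq\lambda^2\sqrt{2P(q,m)}+C\big|1-\abs q\big| .
\]
Here we used that~$\sqrt P$ is Lipschitz in~$q$ and that $\abs{q-n^2}=\big|1-\abs q\big|$.
\end{itemize}
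Let $w_\eps:=\Psi(q_\eps,m_\eps)\in W^{1,2}_\loc(\R^2)$. Outside~$\Omega$ it equals $\frac12c_\beta m_\bd$. In~$\Omega$, Lemma~\ref{lem:max} and Young's inequality give
\begin{equation}\label{Dw}
 \abs{\nabla w_\eps}\leq\lambda^2\Big(\frac\eps2\abs{\nabla m_\eps}^2+\frac1\eps P(q_\eps,m_\eps)\Big)+C\big|1-\abs{q_\eps}\big|\,\abs{\nabla m_\eps}+C\abs{\nabla q_\eps}.
\end{equation}
The first term integrates to $G_\eps(q_\eps,m_\eps)\leq C$. By~\eqref{bounds} and~\eqref{modulus}, the second has integral $O(\eps^{1/2}\abs{\log\eps}^{1/2})$. By~\eqref{weak}, the third is bounded in~$L^{3/2}$.

Thus~$w_\eps$ is bounded in $\BV_\loc(\R^2)$, and a subsequence converges in~$L^1_\loc$. Call the limit $\frac12c_\beta m^*$. Since $P(q_\eps,m_\eps)\to0$ in~$L^1$, the second property of~$\Psi$ shows that $w_\eps-\frac12c_\beta m_\eps\to0$ in measure. By Lemma~\ref{lem:max}, $m_\eps\to m^*$ in every $L^p(\Omega)$ with $p<\infty$. Then $P(u,m^*)=0$, that is, $\abs{m^*}=1$ and $(m^*)^2=u\in W^{1,1}_\loc(\R^2)$. So~\eqref{Dn} applies, and $m^*\in\SBV_\loc$.

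Let~$U$ be a bounded open set containing~$S_{m^*}$. By~\eqref{Dn}, lower semicontinuity and~\eqref{Dw},
\[
 c_\beta\,\Ha(S_{m^*})\leq\frac{c_\beta}2\abs{Dm^*}(U)\leq\liminf_{\eps\to0}G_\eps(q_\eps,m_\eps)+C\abs U^{1/3}+C\abs U .
\]
The set~$S_{m^*}$ has zero area, so~$\abs U$ can be taken arbitrarily small.
\end{proof}

Let~$\Q^*$ and~$\M^*$ be the fields on~$\Omega$ that correspond to~$u$ and~$m^*$. Then~(iii) and~(iv) hold.

\subsection{Proof of Statements (i), (ii), (v) and (vi): comparison of the bounds}

The map $e^{-i\psi/2}m^*$ is a square root of~$u_{a^*}$ in $\BV_\loc(\R^2,\Sone)$. Since $\psi\in W^{1,1}(\R^2)$, its jump set agrees with $S_{m^*}\subseteq\overline\Omega$ up to a null set. Proposition~\ref{prop:lifting} gives
\[
 \Ha(S_{m^*})\geq\LL_\Omega(a^*).
\]
By~\eqref{trunc}, for small $r>0$ we have
\[
 F_\eps(q_\eps,m_\eps)\geq\frac12\int_{\Omega_r}\abs{\nabla q_\eps}^2+E_\eps(v_\eps;B_r(a^*))+G_\eps(q_\eps,m_\eps).
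\]
Let $\delta(r):=\limsup_{\eps\to0}\frac12\int_{\Omega_r}\abs{\nabla q_\eps-\nabla u}^2$, which is non-increasing in~$r$. We bound the left-hand side by Proposition~\ref{prop:upper}, and treat the three terms on the right by~\eqref{weak}, \eqref{core} and~\eqref{wallbound}. The terms $\pi N\abs{\log\eps}$ and~$N\gamma$ cancel, leaving
\[
 \delta(r)+\frac12\int_{\Omega_r}\abs{\nabla u}^2-\pi N\abs{\log r}+c_\beta\,\Ha(S_{m^*})\leq\W_\beta(a)
\]
for every configuration~$a$. Letting $r\to0$ and using~\eqref{ren}, we arrive at
\begin{equation}\label{final}
 \sup_r\delta(r)+\frac12\int_\Omega\abs{\nabla\psi}^2+c_\beta\big(\Ha(S_{m^*})-\LL_\Omega(a^*)\big)\leq\W_\beta(a)-\W_\beta(a^*).
\end{equation}
The three terms on the left are non-negative, which proves~(vi). Taking $a=a^*$, we see that all three vanish.
\begin{itemize}
\item The first gives $\nabla q_\eps\to\nabla u$ in $L^2(\Omega_r)$ for every small~$r$. For $p<p'<2$, the gradients are bounded in $L^{p'}(\Omega)$, so their $L^p$-norms on $B_r(a^*)$ tend to zero with~$r$, uniformly in~$\eps$. This proves~(i).
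\item The second gives $\psi=0$, that is, $u=u_{a^*}$. This is~(ii).
\item The third is the case of equality in Proposition~\ref{prop:lifting}. Since $S_{\M^*}=S_{m^*}\cap\Omega$, it gives~(v).\qed
\end{itemize}

\section{Conclusions}\label{sect:concl}

For a convex domain and $\beta\geq1/(3\sqrt2)$, Theorem~\ref{th:main} is the theorem of~\cite{CMSW}. For weaker coupling the limit has the same structure, but the line tension tends to zero with~$\beta$. In a non-convex domain the walls follow shortest paths in~$\overline\Omega$, which may run along the boundary. The argument relies on the sharp upper bound, so it does not apply to the general critical points considered in~\cite{CDS1,CDS2,DT}.

\appendix
\section{The jump set of a square root}\label{app:lifting}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
We shall find a connection made of simple arcs $L_1,\dots,L_{N/2}$ such that
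\begin{equation}\label{arcs}
 \Ha(L_j\setminus S_n)=0,\qquad \Ha(L_j\cap L_k)=0\quad\text{for }j\neq k .
\end{equation}
Then $\Ha(S_n)\geq\sum_j\Ha(L_j)\geq\LL_\Omega(a)$, and both assertions follow.

\step{1}
Consider the square roots $n'\in\BV_\loc(\R^2,\Sone)$ of~$u$ such that $\abs{Dn'}\leq\abs{Dn}$ as measures. By~\eqref{Dn}, this condition means that $\Ha(S_{n'}\setminus S_n)=0$. The class is compact in~$L^1_\loc$. By~\eqref{Dn} again, $\Ha(S_{n'})$ is lower semicontinuous on it and so attains a minimum. It suffices to prove~\eqref{arcs} for a minimiser, which we rename~$n$.

Let $K\subseteq\overline\Omega$ be the compact set formed by the points~$a_j$ and the support of the measure $\Ha(S_n\cap\,\cdot\,)$. On a disc whose closure contains no~$a_j$, the map~$u$ has a continuous square root $n_0\in W^{1,1}$. There $\sigma:=n\bar n_0$ is a $\BV$ function with values~$\pm1$ and with the same jump set as~$n$. If the disc does not meet~$K$, then~$\sigma$ is constant. Hence~$n$ has a representative that is continuous outside~$K$.

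\step{2}
We claim that $\Ha(K\setminus S_n)=0$. Take $x\in K$ and $0<r<\min_j\abs{x-a_j}$, and define~$\sigma$ on~$B_r(x)$ as above. We slice in polar coordinates~\cite[Section~3.11]{AFP}. For almost every $\rho<r$, the inner and outer traces of~$\sigma$ on $\partial B_\rho(x)$ agree, and they form a $\BV$ function on the circle whose jumps lie in~$S_n$.

Suppose that such a circle does not meet~$S_n$. Then the trace is constant. Giving~$\sigma$ this constant value in $B_\rho(x)$ produces a square root with jump set $S_n\setminus B_\rho(x)$, up to a null set. This set is strictly shorter than~$S_n$ because $x\in K$, which contradicts minimality. So almost every circle meets~$S_n$. As the distance from~$x$ is $1$-Lipschitz, it follows that
\[
 \Ha(S_n\cap B_r(x))\geq r .
\]
A Borel set of finite length has density zero at $\Ha$-almost every point of its complement~\cite[Section~2.9]{AFP}. The claim follows.

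\step{3}
Every connected component~$K_0$ of~$K$ contains an even number of the points~$a_j$. Indeed, a component of a compact metric space is the intersection of the open-and-closed subsets that contain it. So~$K_0$ lies in an open-and-closed subset~$K_1$ of~$K$ that contains no further point~$a_j$. Choose a smooth, bounded open set~$U$ with $U\cap K=K_1$ and $\partial U\cap K=\emptyset$. Since~$n$ is continuous on~$\partial U$, the number of points~$a_j$ in~$K_0$ is
\[
 \deg(u,\partial U)=2\deg(n,\partial U).
\]

\step{4}
A compact connected set of finite length is arcwise connected~\cite[Lemma~3.12]{Falconer}. By Step~2, this applies to each component of~$K$. In each component that contains some of the points~$a_j$, build a finite tree through them: add the points one at a time, along an arc stopped when it first meets the tree already built. By Step~3, the points can be paired by paths in these trees. Choose a pairing of least total length.

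No two of the paths share an edge. If they did, two of their four endpoints would lie on each side of that edge, and pairing the endpoints on the same side would reduce the total length. The paths lie in~$K$, so they satisfy~\eqref{arcs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R.~Alicandro and M.~Ponsiglione. Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach. \emph{J. Funct. Anal.} 266 (2014), 4890--4907.

\bibitem{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel. Connected components of sets of finite perimeter and applications to image processing. \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BCDP} R.~Badal, M.~Cicalese, L.~De~Luca and M.~Ponsiglione. $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects. \emph{Comm. Math. Phys.} 358 (2018), 705--739.

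\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein. \emph{Ginzburg--Landau Vortices}. Birkh\"auser, 1994.

\bibitem{Bisht} K.~Bisht, Y.~Wang, V.~Banerjee and A.~Majumdar. Tailored morphologies in two-dimensional ferronematic wells. \emph{Phys. Rev. E} 101 (2020), 022706.

\bibitem{BdG} F.~Brochard and P.~G.~de~Gennes. Theory of magnetic suspensions in liquid crystals. \emph{J. Physique} 31 (1970), 691--708.

\bibitem{BG} L.~N.~Bulaevskii and V.~L.~Ginzburg. Temperature dependence of the shape of the domain wall in ferromagnetics and ferroelectrics. \emph{Sov. Phys. JETP} 18 (1964), 530--535.

\bibitem{CDS1} G.~Canevari, F.~L.~Dipasquale and B.~Stroffolini. The formation of gradient-driven singular structures of codimension one and two in two-dimensions: the case study of ferronematics. Part~I: Energy estimates and compactness results. arXiv:2505.07506.

\bibitem{CDS2} G.~Canevari, F.~L.~Dipasquale and B.~Stroffolini. The formation of gradient-driven singular structures of codimension one and two in two-dimensions: the case study of ferronematics. Part~II: Refined structure of the energy-concentration set. arXiv:2606.12644.

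\bibitem{CDS3} G.~Canevari, F.~L.~Dipasquale and B.~Stroffolini. Liftings of Sobolev maps into closed Riemannian manifolds via double coverings and minimal connections relative to planar sets, with an application to ferronematics. arXiv:2603.01985.

\bibitem{CMSW} G.~Canevari, A.~Majumdar, B.~Stroffolini and Y.~Wang. Two-dimensional ferronematics, canonical harmonic maps and minimal connections. arXiv:2208.01586.

\bibitem{DCL} E.~De~Giorgi, M.~Carriero and A.~Leaci. Existence theorem for a minimum problem with free discontinuity set. \emph{Arch. Rational Mech. Anal.} 108 (1989), 195--218.

\bibitem{DT} F.~L.~Dipasquale and Y.~Tonegawa. Ferronematics: integrality of the limiting interface in the strong coupling regime. arXiv:2606.15787.

\bibitem{Falconer} K.~J.~Falconer. \emph{The Geometry of Fractal Sets}. Cambridge University Press, 1985.

\bibitem{GMM} M.~Goldman, B.~Merlet and V.~Millot. A Ginzburg--Landau model with topologically induced free discontinuities. \emph{Ann. Inst. Fourier} 70 (2020), 2583--2675.

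\bibitem{Ito} H.~Ito. Kink energy sum rule in a two-component scalar field model of $1+1$ dimensions. \emph{Phys. Lett. A} 112 (1985), 119--123.

\bibitem{Jerrard} R.~L.~Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{MM} L.~Modica and S.~Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B} (5) 14 (1977), 285--299.

\bibitem{MRV} A.~Monteil, R.~Rodiac and J.~Van~Schaftingen. Ginzburg--Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold. \emph{Arch. Rational Mech. Anal.} 242 (2021), 875--935. arXiv:2008.13512.

\bibitem{Sandier} \'E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} 152 (1998), 379--403.

\bibitem{WB} S.~R.~Woodford and I.~V.~Barashenkov. Stability of the Bloch wall via the Bogomolnyi decomposition in elliptic coordinates. arXiv:0803.2299.

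\end{thebibliography}
\end{document}
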